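\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shU}{\mathcal{U}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
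\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Torelli theorems for tensor products of vector bundles]
{Torelli theorems for the multiplication table of vector bundles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14K05, 14H60, 14L05, 14C34}

\begin{abstract}
We prove that an abelian variety of dimension at least two over an algebraically closed field of
characteristic $p>0$ is determined, as a scheme, by the multiplicities with which tensor products of its
indecomposable vector bundles decompose. The same holds for curves of genus at least two.
On such an abelian variety, the multiplicities for unipotent bundles carry exactly the same information
as the $p$-divisible group. This is the opposite of what happens on elliptic curves, where
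Schr\"oer showed that they depend on nothing but $p$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A vector bundle on a projective variety is a direct sum of indecomposable bundles in an essentially
unique way \cite{Atiyah 1956}. Tensor products of bundles are thus recorded by a \emph{multiplication table}
$E_i\otimes E_j\simeq\bigoplus_l E_l^{\oplus\lambda_{ijl}}$. Atiyah \cite{Atiyah 1957} worked out this table for
elliptic curves in characteristic zero. Schr\"oer \cite{Schroeer 2009} studied its unipotent part
in characteristic $p>0$. He used Mukai's equivalence \cite{Mukai 1978} to pass to convolution products
on the formal group of the curve, and found that the table does not depend on this formal group.
It cannot even tell an ordinary curve from a supersingular one.

This raises the question of how much of a variety is visible in its multiplication table.
We answer it for abelian varieties of higher dimension and for curves of higher genus,
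in positive characteristic: the table sees everything. Write $R_+(X)$ for the semiring of isomorphism
classes of vector bundles on $X$ under $\oplus$ and $\otimes$. To give this semiring is the same as to give the
table, or the ring of vector bundles together with its basis of indecomposables.
For an isomorphism of fields $\sigma:k\ra k'$ we put $X^\sigma=X\otimes_{k,\sigma}k'$.
This is the same scheme as $X$, so it has the same semiring.

There are three main results. They concern varieties $X,X'$ over algebraically closed fields $k,k'$ of
positive characteristic.
First, \emph{if $X,X'$ are abelian varieties and $\dim X\geq 2$, then $R_+(X)\simeq R_+(X')$ if and only if
$X'\simeq X^\sigma$ for some $\sigma$} (Theorem \ref{torelli abelian}).
Second, \emph{the subsemirings of unipotent bundles on two such abelian varieties are isomorphic if and only if
$X'[p^\infty]\simeq X^\sigma[p^\infty]$ for some $\sigma$} (Corollary \ref{divisible}).
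In fact, every commutative formal Lie group of dimension at least two is determined by its convolution semiring
(Theorem \ref{torelli formal}), so the independence discovered by Schr\"oer occurs in dimension one only.
Third, \emph{if $X,X'$ are smooth projective curves of genus at least two, then $R_+(X)\simeq R_+(X')$
if and only if $X'\simeq X^\sigma$ for some $\sigma$} (Theorem \ref{torelli curves}).
We make no claim about characteristic zero, or about the ring of vector bundles without its basis.

The reconstruction theorems of Gabriel \cite{Gabriel 1962} and Balmer \cite{Balmer 2005} recover a variety
from a category of sheaves. Here we are given neither morphisms nor exact sequences, and not even the ground field.
In this respect our results resemble the fact that a connected reductive group in characteristic zero is
determined by its semiring of representations \cite{KLV 2014}, and the topological reconstruction theorems in
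\cite{KLOS 2023}. That tensor products of modules may depend on the comultiplication is known from
elementary abelian $p$-groups, see Carlson and Iyengar \cite{Carlson; Iyengar 2017}. We know of no earlier result that
recovers a formal group or a variety from the multiplicities.

The proofs rest on the projection formula $E\otimes\pi_*\O_Y=\pi_*\pi^*E$. For unipotent coverings $\pi:Y\ra X$,
it allows the semiring to notice when an extension of bundles splits on $Y$. We borrow from Benson and Parker
\cite{Benson; Parker 1984} the idea of counting free summands in tensor products, and we use
the fundamental theorem of projective geometry over rings \cite{Ojanguren; Sridharan 1969} to recover the formal group.
The last step for curves is Zilber's theorem on abstract Jacobians \cite{Zilber 2014}.
Castle and Hasson \cite{Castle; Hasson 2025} extended Zilber's theorem to subvarieties of abelian varieties, where it
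yields a bijective isogeny. For abelian varieties we give a direct argument instead, in which the formal group
excludes inseparability.

Here is the plan. Section \ref{regular} characterizes unipotent coverings inside the semiring.
Sections \ref{annihilators} and \ref{lattice} deal with formal groups.
In Sections \ref{fourier} and \ref{jump} we extract the Zariski topology of the dual abelian variety,
and Section \ref{abelian} combines the topology with the formal group. Section \ref{curves} treats curves
and depends only on Section \ref{regular}.

\section{Regular bundles and unipotent coverings}
\label{regular}

Let $X$ be a smooth connected projective variety over an algebraically closed field $k$ of characteristic $p>0$.
The Krull--Schmidt Theorem holds on every proper $k$-scheme \cite{Atiyah 1956}.
An isomorphism $\varphi:R_+(X)\ra R_+(X')$ therefore preserves indecomposable bundles and their multiplicities.
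It induces an isomorphism between the groups of invertible elements, which are the Picard groups.
It also respects $\Pic^0$, which is the largest divisible subgroup of $\Pic$.
Note that $E\mapsto E^\vee$ is an automorphism of $R_+(X)$.

Let $G$ be a finite group scheme and $\pi:Y\ra X$ a $G$-torsor with $H^0(Y,\O_Y)=k$.
Descending $T\otimes\O_Y$ gives a fully faithful exact tensor functor from representations $T$ of $G$ to vector bundles on $X$,
which sends $\O(G)$ to $\pi_*\O_Y$. If $G$ is unipotent, we call $\pi$ a \emph{unipotent covering}.
We need two results of Nori \cite[Chapters I, II and IV]{Nori 1982}.
If $f_1(E)\simeq f_2(E)$ for two distinct polynomials with coefficients in $\mathbb{N}$, then $E$ arises in the above way
from a faithful representation of some $G$. If $E$ is \emph{unipotent}, that is, an iterated extension of copies of $\O_X$,
then $E$ arises from some unipotent covering; this uses $p>0$.

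Call a bundle $P$ \emph{regular} if it is indecomposable and $P\otimes P\simeq P^{\oplus d}$ for some $d$.

\begin{lemma}
\label{coverings}
\begin{enumerate}
\item The regular bundles are precisely the bundles $P=\pi_*\O_Y$, where $\pi:Y\ra X$ is a unipotent covering.
\item For such $P$, we have $E\otimes P\simeq E'\otimes P$ if and only if $\pi^*E\simeq\pi^*E'$.
\item A bundle $E$ is unipotent if and only if $E\otimes P\simeq P^{\oplus r}$ for some regular $P$ and some $r$.
\end{enumerate}
\end{lemma}

\proof
Let $\pi$ be a unipotent covering of degree $d$. The group algebra $kG=\O(G)^\vee$ is local, and $\O(G)\simeq kG$ as a module.
So $P=\pi_*\O_Y$ is indecomposable. We have $\pi^*P\simeq\O_Y^{\oplus d}$ and $E\otimes P=\pi_*\pi^*E$.
This shows that $P$ is regular and, together with Krull--Schmidt on $Y$, gives (ii).
If $\pi^*E$ is trivial, then $E$ comes from the representation $H^0(Y,\pi^*E)$ and is unipotent.

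Now let $P$ be regular. By Nori's result it is a faithful representation of a finite group scheme $G$.
Its matrix coefficients span a nonzero subcoalgebra $C\subset\O(G)$ with $C\cdot C=C$, and they generate the algebra $\O(G)$.
So $C$ is a nonzero translation invariant ideal, which forces $C=\O(G)$. This means that $kG$ embeds into a sum of copies of $P$.
Being self-injective, $kG$ is then itself a sum of copies of $P$. Hence the trivial module is the only simple module,
$G$ is unipotent, and $P\simeq kG\simeq\O(G)$. This proves (i), and (iii) follows.
\qed

\section{Convolution and annihilators}
\label{annihilators}

In this section and the next, $k$ is a perfect field of characteristic $p>0$. Let $\foX=\Spf(A)$ be a commutative formal
Lie group, with $A=k[[x_1,\ldots,x_g]]$, maximal ideal $\m$, comultiplication $\Delta:A\ra A\hot A$ and antipode $S$.
The \emph{convolution product} $M\star N$ of two $A$-modules of finite length is $M\otimes_kN$, with $A$ acting through $\Delta$.
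Let $R_+(\foX)$ be the resulting semiring of isomorphism classes. For open ideals $I,K\subset A$ put
$$
I\star K=\Delta^{-1}(I\hot A+A\hot K),\qquad\text{so that}\qquad \Ann(M\star N)=\Ann(M)\star\Ann(N).
$$

By a \emph{Hopf ideal} we mean an open ideal $\q$ that defines a finite subgroup scheme.
For each power $q$ of $p$, the ideal $\m^{[q]}=(x_1^q,\ldots,x_g^q)$ is a Hopf ideal, so every open ideal contains one.
We recall some standard facts on the finite local Hopf algebra $H=A/\q$, see \cite{Larson; Sweedler 1969}.
It is self-injective, and its socle is spanned by an integral $\Lambda$. The multiplicity of $H$ as a direct summand of an
$H$-module $M$ is the rank of $\Lambda$ on $M$. The module $M\star H$ is free of rank $\dim_kM$.
Finally, $(1\otimes h)\Delta\Lambda=(S(h)\otimes 1)\Delta\Lambda$ for all $h\in H$, and
$$
\iota:\Hom_k(H,k)\lra H,\qquad \xi\longmapsto(\xi\otimes\id)\Delta\Lambda
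$$
is bijective.

\begin{lemma}
\label{hopf}
The indecomposable modules $M$ with $M\star M\simeq M^{\oplus d}$ for some $d$ are the modules $H=A/\q$, where $\q$ is a Hopf ideal.
A module $N$ is killed by $\q$ if and only if $N\star H$ is a direct sum of copies of $H$.
\end{lemma}

\proof
The annihilator $\q$ of such an $M$ satisfies $\q\star\q=\q$. So it defines a finite submonoid scheme of $\foX$, which is a subgroup scheme.
As $M$ is faithful over $H=A/\q$, it has $H$ as a summand, and $M\simeq H$. For the second statement, note that $N$ is a quotient of $N\star H$.
The converse implications were recalled above.
\qed

\begin{lemma}
\label{test}
For $H$-modules $M_1,M_2$, we have $\Ann(M_1)\subset\Ann(M_2)$ if and only if the following holds:
whenever $N$ is an $H$-module such that $M_1\star N$ has no summand $H$, then $M_2\star N$ has no summand $H$.
\end{lemma}

\proof
For an ideal $I\subset H$, let $I^\dagger$ be the image under $\iota$ of the linear forms that vanish on $I$.
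This is an ideal, by the identity for $\Delta\Lambda$. Since $\iota$ is injective, $I_1\subset I_2$ is equivalent to
$I_2^\dagger\subset I_1^\dagger$. The module $M\star N$ has no summand $H$ if and only if $\Delta\Lambda$ lies in
$\Ann(M)\otimes H+H\otimes\Ann(N)$, that is, if and only if $\Ann(M)^\dagger\subset\Ann(N)$.
This shows that the condition is necessary. To see that it is sufficient, take $N=H/\Ann(M_1)^\dagger$.
\qed

\medskip
Let $\foX'=\Spf(A')$ be a second such formal group, over a perfect field $k'$ of positive characteristic.

\begin{proposition}
\label{ideals}
An isomorphism $\varphi:R_+(\foX)\ra R_+(\foX')$ induces an isomorphism $\psi$ between the ordered sets of open ideals of $A$ and $A'$
with $\psi(\Ann M)=\Ann\varphi(M)$. It satisfies $\psi(I\star K)=\psi(I)\star\psi(K)$ and preserves Hopf ideals,
and $\varphi(A/\q)=A'/\psi(\q)$ for every Hopf ideal $\q$.
\end{proposition}

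\proof
By Lemma \ref{hopf}, $\varphi$ sends each $H=A/\q$ to some $H'=A'/\q'$, and induces a bijection between the classes of $H$-modules and of $H'$-modules.
Any two modules of finite length are killed by a common Hopf ideal. So Lemma \ref{test} shows that $\varphi$ and $\varphi^{-1}$
preserve inclusions of annihilators. Every open ideal is an annihilator, and the assertions follow.
\qed

\section{The lattice of ideals}
\label{lattice}

We now show that $\psi$ comes from an isomorphism of formal groups, provided that $g\geq 2$.
Call a submodule of a free module a \emph{line} if it is a direct summand and free of rank one.
Ojanguren and Sridharan \cite{Ojanguren; Sridharan 1969} proved the following.
Let $F,F'$ be free modules of finite rank at least three over commutative rings $R,R'$. A bijection between their sets of lines
that preserves the relation $L_1\subset L_2+L_3$ in both directions is induced by a bijection $F\ra F'$ that is semilinear for a
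ring isomorphism $R\ra R'$, and this ring isomorphism is unique.

\begin{proposition}
\label{ring}
Suppose $g\geq 2$. For every isomorphism $\psi$ between the ordered sets of open ideals of $A$ and $A'$,
there is a ring isomorphism $\theta:A\ra A'$ with $\theta(I)=\psi(I)$ for all open ideals $I$.
\end{proposition}

\proof
The ideal $\m I$ is the intersection of the maximal proper subideals of $I$. Hence $\psi(\m^n)=\m'^n$, and the lengths of
$\m/\m^2$ and $\m'/\m'^2$ show that $\dim A'=g$. By completeness, the ideals $I\subset A$ correspond to the sequences of ideals
$I_n\supset\m^n$ with $I_n=I_{n+1}+\m^n$. So $\psi$ extends to an isomorphism between the lattices of all ideals.

A nonzero ideal is principal if and only if it has exactly one maximal proper subideal. So $\psi$ preserves principal ideals.
As $A$ and $A'$ are factorial, the nonzero principal ideals form free commutative monoids, ordered by divisibility.
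An order isomorphism between such monoids is multiplicative, because it preserves the primes and the chain of powers of each prime.
Every ideal is a finite sum of principal ideals, so $\psi(IK)=\psi(I)\psi(K)$ for all $I,K$.

Let $J\subset\m$ be an open ideal generated by $g$ elements. The same then holds for $J'=\psi(J)$, and both are generated by regular sequences.
So $F=J^2/J^3$ and $F'=J'^2/J'^3$ are free of rank $g(g+1)/2\geq 3$ over $A/J$ and $A'/J'$.
The map $\psi$ identifies their lattices of submodules. It preserves lines, since these are the cyclic submodules not contained in $\m F$.
We obtain a ring isomorphism $\theta_J:A/J\ra A'/J'$ and a semilinear bijection $\lambda:F\ra F'$ that agrees with $\psi$ on lines.
For distinct members $e_i,e_j$ of a basis of $F$ and $a\in A$, we have
$$
Aae_i=Ae_i\cap\bigl(Ae_j+A(e_j+ae_i)\bigr).
$$
So $\lambda$ and $\psi$ agree on $Aae_i$, and hence on $IF$ for all ideals $I\supset J$. Since $\psi(IF)=\psi(I)F'$,
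this gives $\theta_J(I/J)=\psi(I)/J'$.

If $J_1\subset J^3$ is another ideal of this kind, then $\theta_{J_1}$ induces a semilinear bijection $F\ra F'$ that agrees with $\psi$ on lines.
By uniqueness, $\theta_{J_1}$ reduces to $\theta_J$. We obtain $\theta$ as the inverse limit over the ideals $J=(x_1^{3^n},\ldots,x_g^{3^n})$.
\qed

\begin{proposition}
\label{law}
Suppose $g\geq 2$. If two formal group laws $\Delta,\Delta'$ on the $k$-algebra $A$ define the same operation $\star$ on open ideals,
then $\Delta=\Delta'$.
\end{proposition}

\proof
Let $q_0$ be a power of $p$, and put $q=pq_0$, $J_0=\m^{[q_0]}$, $J=\m^{[q]}$ and $H=A/J$. Then $J\subset J_0^2$.
The formula $\tau(a\otimes b)=(a\otimes 1)\Delta(b)$ defines an automorphism of $H\otimes H$, regarded as an algebra over the left factor.
Define $\tau'$ in the same way from $\Delta'$. We claim that
\begin{equation}
\label{shear}
\tau^{-1}(H\otimes K/J)=\tau'^{-1}(H\otimes K/J)\qquad\text{for all ideals $K\supset J$.}
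\end{equation}

For each linear form $\xi$ on $A/K$, consider the operator $\partial_\xi=(\id\otimes\xi)\Delta$ on $A$.
Let $\dd(h)$ be the ideal generated by all $\partial_\xi h$. For an open ideal $I$, we have $h\in I\star K$ if and only if $\dd(h)\subset I$.
Ideals are closed, so $\dd(h)$ is the same for $\Delta$ and $\Delta'$.
Moreover $\Delta(a^q)\equiv a^q\otimes 1$ modulo $A\hot J$, so $\partial_\xi$ commutes with multiplication by $q$-th powers.

Choose $h_1,\ldots,h_n\in A$ that lift a $k$-basis of $H$. Because $g\geq 2$, there are $n$ distinct monomials $y_1,\ldots,y_n$ in
$x_1^q,\ldots,x_g^q$ of a common degree $\nu$. They are part of a basis of the free $H$-module $J^\nu/J^{\nu+1}$.
For $h=\sum y_ih_i$ we get $\partial_\xi h=\sum y_i\partial_\xi h_i$. So the image of $\dd(h)$ in $J^\nu/J^{\nu+1}$ is the $H$-span of the vectors
$(\partial_\xi h_1,\ldots,\partial_\xi h_n)\in H^n$. Such a vector lists the values of the $H$-linear form $(\id\otimes\xi)\circ\tau$ on the
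basis $1\otimes h_i$. These forms span the module of all $H$-linear forms that vanish on the direct summand $\tau^{-1}(H\otimes K/J)$.
Thus $\dd(h)$ determines this summand, and (\ref{shear}) follows.

So $\eta=\tau'\tau^{-1}$ preserves all the ideals $H\otimes K/J$. It induces an $H$-linear automorphism $\bar\eta$ of the ring $R=H\otimes A/J_0$,
and an $\bar\eta$-semilinear automorphism of the free $R$-module $H\otimes J_0/J_0^2$ that preserves $Rv$ for every $v\in J_0/J_0^2$.
Let $e_1,e_2$ be members of a basis of $J_0/J_0^2$, and write $\eta(e_i)=u_ie_i$ with units $u_i\in R$.
Taking $v=e_1+ae_2$ with $a\in A/J_0$, we get $\bar\eta(a)u_2=au_1$. The case $a=1$ gives $u_1=u_2$, and hence $\bar\eta=\id$.
Therefore $\Delta\equiv\Delta'$ modulo $J\hot A+A\hot J_0$. As $q_0$ was arbitrary, $\Delta=\Delta'$.
\qed

\begin{theorem}
\label{torelli formal}
Let $\foX=\Spf(A)$ and $\foX'=\Spf(A')$ be commutative formal Lie groups over perfect fields $k,k'$ of positive characteristic,
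with $\dim\foX\geq 2$. For every isomorphism $\varphi:R_+(\foX)\ra R_+(\foX')$, there is a ring isomorphism $\theta:A\ra A'$
that maps $k$ onto $k'$, respects the comultiplications, and satisfies $\theta(\Ann M)=\Ann\varphi(M)$ for all $M$.
In particular, $R_+(\foX)\simeq R_+(\foX')$ if and only if $\foX'\simeq\foX^\sigma$ for some isomorphism $\sigma:k\ra k'$.
\end{theorem}

\proof
Take $\theta$ from Propositions \ref{ideals} and \ref{ring}. Since $k$ is perfect, it consists of those elements of $A$ that are $p^n$-th powers for all $n$,
and likewise for $k'$. So $\theta(k)=k'$. Transport the group law of $\foX'$ to $A$ along $\theta$. By Proposition \ref{ideals} it defines the
same operation $\star$ as $\Delta$, so Proposition \ref{law} applies.
\qed

\section{Fourier--Mukai and trivial summands}
\label{fourier}

From now on the ground fields are algebraically closed of positive characteristic. Let $X$ be an abelian variety of dimension $g\geq 2$.
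Write $B$ for its dual, whose points $\alpha\in B(k)$ we regard as line bundles on $X$, and $\Spf(A)$ for the formal group of $B$.
Let $\shP$ be the Poincar\'e bundle. By \cite[Theorem 2.2 and (3.7)]{Mukai 1981}, the functor
$$
\Psi:D^b(B)\lra D^b(X),\qquad \shN\longmapsto R\pr_{X*}(\shP\otimes\pr_B^*\shN)
$$
is an equivalence that takes convolution products to tensor products. Its quasi-inverse is
$\Phi=R\pr_{B*}(\shP^{-1}\otimes\pr_X^*(-))[g]$. It restricts to an equivalence $T\mapsto\shU(T)$ from $A$-modules of finite length
to unipotent bundles, and $\shU(T)$ has rank $\dim_kT$; see \cite[Theorem 4.12]{Mukai 1978}.

\begin{corollary}
\label{divisible}
Let $X'$ be another abelian variety. The semirings of unipotent bundles on $X$ and $X'$ are isomorphic if and only if
$X'[p^\infty]\simeq X^\sigma[p^\infty]$ for some isomorphism $\sigma:k\ra k'$.
\end{corollary}

\proof
By Theorem \ref{torelli formal}, the semiring of unipotent bundles carries the same information as the formal group of $B$,
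which is the connected part of $B[p^\infty]$. The \'etale part splits off and has the same height as the multiplicative part.
Finally, $X[p^\infty]$ is the Serre dual of $B[p^\infty]$.
\qed

\medskip
For a vector bundle $E$, the complex $\Phi(E)$ has no cohomology in positive degrees. Let $\shN(E)$ be its cohomology sheaf in degree zero,
and let $N(E)$ be the completed stalk of $\shN(E)$ at the origin. This is a finitely generated $A$-module.
We have $N(\shU(T))=T$ and
\begin{gather*}
\Hom(E,\shU(T))=\Hom_A(N(E),T),\\
N(E\otimes\shU(T))=N(E)\star T,\qquad \shN(E\otimes\alpha^{-1})=t_\alpha^*\shN(E).
\end{gather*}
The last two formulas hold because convolution with a sheaf of finite length is exact.

Let $\q$ be a Hopf ideal, $H=A/\q$ and $P_\q=\shU(H)$. Let $\pi_\q:Y\ra X$ be the isogeny dual to $B\ra B/\Spec(H)$.
It is a torsor under the Cartier dual $G$ of $\Spec(H)$, whose representations are the $H$-modules, and $\shU(T)$ is the bundle
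associated with the representation $T$; see \cite[\S15]{Mumford 1970}. So $\pi_\q$ is a unipotent covering and $P_\q\simeq\pi_{\q*}\O_Y$.
A morphism $s:P_\q\ra E$ induces $N(s):H\ra N(E)$, and we consider the $A$-linear map
$$
e_\q:\Hom(P_\q,E)\lra N(E),\qquad s\longmapsto N(s)(1).
$$
Define $h_\q(E)$ as the image of $e_\q$ in $N(E)/\q N(E)$. This $H$-module describes the largest trivial summand of $\pi_\q^*E$:

\begin{lemma}
\label{trivial part}
Write $\pi=\pi_\q$ and $P=P_\q$.
\begin{enumerate}
\item A morphism $s:P\ra E$ has zero image in $h_\q(E)$ if and only if $t\circ s=0$ for all $t:E\ra P$.
\item The module $h_\q(E)$ is the quotient of $H^0(Y,\pi^*E)$ by the kernel of its pairing with $H^0(Y,\pi^*E^\vee)$.
In particular, its dimension is the multiplicity of $\O_Y$ in $\pi^*E$, the representation $h_\q(E^\vee)$ is dual to $h_\q(E)$, and
$h_\q(E\otimes\shU(T))\simeq h_\q(E)\star T$ for all $H$-modules $T$.
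\item The multiplicity of $P$ in $E$ equals the multiplicity of $H$ in $h_\q(E)$.
\end{enumerate}
\end{lemma}

\proof
We have $\Hom(E,P)=\Hom_A(N(E),H)$, and every finite $H$-module embeds into a free one. This gives (i).
Choose a linear form $\lambda$ on $H$ with $\lambda(\Lambda)\neq 0$; it identifies the module $H$ with $\O(G)$.
We have $\pi^*P=H\otimes\O_Y$. By descent, evaluation at $1$ and composition with $\lambda$ give bijections
$$
\Hom(P,E)\lra H^0(Y,\pi^*E)\qquad\text{and}\qquad\Hom(E,P)\lra H^0(Y,\pi^*E^\vee),
$$
the first of which is $H$-linear. The pairing of sections becomes $\lambda(t\circ s)$, where $t\circ s\in\End(P)=H$.
As $\lambda$ vanishes on no nonzero ideal, (ii) follows from (i).

The multiplicity of $P$ in $E$ is the rank of the pairing $(s,t)\mapsto t\circ s$ with values in the residue field of $H$.
Now $t\circ s$ is a nonunit if and only if $t\circ(\Lambda s)=0$. By (i), this rank is the rank of $\Lambda$ on $h_\q(E)$.
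\qed

\medskip
Until the end of Section \ref{abelian}, we fix an abelian variety $X'$ over $k'$ and an isomorphism $\varphi:R_+(X)\ra R_+(X')$.
It induces a group isomorphism $\varphi:B(k)\ra B'(k')$. By Lemma \ref{coverings} it preserves unipotent bundles.
So Theorem \ref{torelli formal} provides $\theta:A\ra A'$, and in particular $\dim X'=g$.

\begin{proposition}
\label{invariance}
Let $\q'=\theta(\q)$. Then $\varphi(P_\q)=P_{\q'}$, and for every bundle $E$ we have
$$
\dim h_{\q'}(\varphi E)=\dim h_\q(E)\qquad\text{and}\qquad \Ann h_{\q'}(\varphi E)=\theta(\Ann h_\q(E)).
$$
\end{proposition}

\proof
The first statement is part of Proposition \ref{ideals}. By Lemma \ref{trivial part}, $\dim h_\q(E)$ is the multiplicity of $P_\q$ in $E\otimes P_\q$,
which is preserved by $\varphi$. By the same lemma, $h_\q(E)\star T$ has a summand $H$ if and only if $E\otimes\shU(T)$ has a summand $P_\q$.
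So the modules $h_{\q'}(\varphi E)$ and $\varphi(h_\q(E))$ acquire a free summand after convolution with the same $A'/\q'$-modules.
By Lemma \ref{test} they have the same annihilator.
\qed

\section{Jump loci}
\label{jump}

We next read off the singularities of $\shN(V)$ from the semiring. Call a bundle $V$ \emph{clean} if $h_\q(V)=0$ for all Hopf ideals $\q$.
Let $\q$ be a Hopf ideal and $K\supset\q$ an ideal. A \emph{witness} for $(V,\q,K)$ is a bundle $E$ for which there are a Hopf ideal
$\rr\subset\q$ and an integer $r\geq 0$ with
\begin{equation}
\label{witness}
E\otimes P_\rr\simeq(V\oplus\O_X^{\oplus r})\otimes P_\rr,\qquad K\cdot h_\rr(E)=0,\qquad \dim h_\q(E)<r.
\end{equation}
Thus $E$ acquires $r$ trivial summands on the covering $\pi_\rr$, but has fewer on the covering $\pi_\q$.
By Proposition \ref{invariance}, $\varphi$ preserves clean bundles, and $(V,\q,K)$ has a witness if and only if
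$(\varphi V,\theta\q,\theta K)$ has one.

\begin{lemma}
\label{existence}
Let $V$ be clean. Suppose there is an exact sequence of $A$-modules $0\ra U\ra M\ra N(V)\ra 0$,
where $U$ has finite length, $KU=0$ and $U\cap\q M\neq 0$. Then $(V,\q,K)$ has a witness.
\end{lemma}

\proof
The truncation $\Phi(V)\ra\shN(V)$ gives a map
$$
\Ext^1_A(N(V),U)=\Ext^1_B(\shN(V),U)\lra\Hom(\Phi(V),U[1])=\Ext^1_X(V,\shU(U)).
$$
Let $0\ra\shU(U)\ra E\ra V\ra 0$ be the image of the given extension. Comparing the long exact cohomology sequences, we see that
$U\ra N(E)\ra N(V)$ is isomorphic to $U\ra M\ra N(V)$.

For any Hopf ideal $\s$, the image of $e_\s$ in $N(V)$ is contained in the image of $e_\rr$ for all $\rr\subset\s$,
because $P_\s$ is a quotient of $P_\rr$. As $V$ is clean, it lies in $\bigcap_\rr\rr N(V)=0$.
So for the bundle $E$, the image of $e_\s$ is contained in $U$. If $\s U=0$, the image equals $U=\Hom(P_\s,\shU(U))$, and
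$$
h_\s(E)=U/(U\cap\s M).
$$
Put $r=\dim U$. For $\s=\q$ we get $\dim h_\q(E)<r$. By the Artin--Rees Lemma, there is a Hopf ideal $\rr\subset\q$ with $U\cap\rr M=0$.
Then $h_\rr(E)=U$, which is killed by $K$. By Lemma \ref{trivial part} (ii), the inclusion $U\otimes\O_Y\subset\pi_\rr^*E$ has a retraction.
Hence $\pi_\rr^*E\simeq\pi_\rr^*V\oplus\O_Y^{\oplus r}$, and $E$ is a witness.
\qed

\begin{lemma}
\label{nonexistence}
Suppose that $N(V^\vee)$ is free, possibly zero. Then $(V,\q,K)$ has no witness in each of the following cases:
\begin{enumerate}
\item $N(V)$ is free.
\item $N(V)\simeq A/(f)$ with $f\in\m\smallsetminus\m^2$, and $K\supset(\q:f)$.
\end{enumerate}
\end{lemma}

\proof
Suppose that $E,\rr,r$ satisfy the first two conditions in (\ref{witness}). We show that $\dim h_\q(E)=r$.
Put $H=A/\rr$ and $P=P_\rr$. The first condition gives
$$
N(E)\star H\simeq (N(V)\star H)\oplus H^{\oplus r}.
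$$
For a finitely generated module $M$, the module $M\star H$ is an iterated extension of $\dim H$ copies of $M$.
So it has the same support and the same depth as $M$, and its length at each minimal prime of the support is $\dim H$ times that of $M$.

Let $U\subset N(E)$ be the largest submodule of finite length, and $N_1=N(E)/U$. Since $g\geq 2$, the module $N(V)$ has no nonzero submodule of finite length.
Thus $U\star H\simeq H^{\oplus r}$ and $N_1\star H\simeq N(V)\star H$. In particular $\dim U=r$.
In case (i), $N_1$ is zero or has depth $g$, so it is free. In case (ii), $N_1$ is Cohen--Macaulay with support $\Spec A/(f)$ and generic length one.
It is therefore killed by $f$, and is free of rank one over the regular ring $A/(f)$.
The bundle $P$ is self-dual, so the argument of case (i) applies to $E^\vee$ and $V^\vee$. It gives $N(E^\vee)=U^-\oplus F$, with $F$ free and $\dim U^-=r$.

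The projection onto $U^-$ corresponds to a morphism $E^\vee\ra\shU(U^-)$. Its dual has the form $j:\shU(T)\ra E$ with $\dim T=r$.
Given $s:P\ra E$, we may split the homomorphism $N(s^\vee)$ on $U^-\oplus F$ into its two components. This gives $s=j\circ s_1+s_2$, where
$s_1:P\ra\shU(T)$ and $N(s_2^\vee)$ vanishes on $U^-$. For every $t:E\ra P$, the image of $N(t^\vee)$ has finite length and thus lies in $U^-$.
Hence $t\circ s_2=0$, and $s_2$ has zero image in $h_\rr(E)$ by Lemma \ref{trivial part} (i). So $h_\rr(E)$ is contained in the image of the composite
$$
T\stackrel{N(j)}{\lra}U\lra N(E)/\rr N(E).
$$
But $\dim h_\rr(E)\geq r$, by Lemma \ref{coverings} (ii) and Lemma \ref{trivial part} (ii). We conclude that $T\simeq U\simeq h_\rr(E)$.

The second condition in (\ref{witness}) now says that $KU=0$, so $\q$ kills $T$ and $U$. Composing the morphisms $P_\q\ra\shU(T)$ with $j$,
we see that $e_\q$ has image $U$. Therefore $h_\q(E)=U/(U\cap\q N(E))$.
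In case (i), $U$ is a direct summand of $N(E)$, so $U\cap\q N(E)=0$.
In case (ii), lift a generator of $N_1$ to $v\in N(E)$, and put $u=fv\in U$. Then $\q N(E)=\q v$, and $av\in U$ holds only for $a\in(f)$.
So $U\cap\q N(E)=(\q:f)u\subset KU=0$.
\qed

\medskip
Call $V$ \emph{totally clean} if $V\otimes\alpha$ is clean for all $\alpha\in B(k)$. For such $V$, let $\Sigma(V)$ be the set of all $\alpha\in B(k)$
for which $(V\otimes\alpha^{-1},\m,\m)$ has a witness. Then $\varphi V$ is totally clean and $\Sigma(\varphi V)=\varphi(\Sigma(V))$.
Write $\Sing(\shN)$ for the closed set where a coherent sheaf $\shN$ is not locally free.

\begin{proposition}
\label{sigma}
For totally clean $V$, we have $\Sigma(V)=\Sing\shN(V)\cup-\Sing\shN(V^\vee)$.
\end{proposition}

\proof
After twisting $V$, we have to show that $(V,\m,\m)$ has a witness if and only if one of $N(V)$ and $N(V^\vee)$ is not free.
Lemma \ref{nonexistence} (i) gives one direction. If $N(V)$ is not free, write $N(V)=F/L$ with $F$ free and $0\neq L\subset\m F$, and
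apply Lemma \ref{existence} with $M=F/\m L$ and $U=L/\m L$. If $N(V^\vee)$ is not free, this yields a witness for $(V^\vee,\m,\m)$.
Its dual is a witness for $(V,\m,\m)$, by Lemma \ref{trivial part} (ii).
\qed

\medskip
Let $Z\subset B$ be an integral closed subscheme with $0<\dim Z<g$. For a sufficiently ample line bundle $\shL$ on $B$, the complex
$$
V_Z=\Psi(\O_Z\otimes\shL)
$$
is a vector bundle, by Serre vanishing and base change, and $\shN(V_Z)=\O_Z\otimes\shL$.
This sheaf has no nonzero subsheaf of finite length, so $V_Z$ is totally clean. For the same reason
$\Hom(V_Z^\vee,\alpha)=\Hom(\alpha^{-1},V_Z)=0$ for all $\alpha$, which means that $\shN(V_Z^\vee)=0$. Hence $\Sigma(V_Z)=Z(k)$.

\begin{corollary}
\label{homeomorphism}
The map $\varphi:B(k)\ra B'(k')$ is a homeomorphism for the Zariski topologies.
\end{corollary}

\proof
For $Z$ as above, $\varphi(Z(k))=\Sigma(\varphi V_Z)$ is closed by Proposition \ref{sigma}. So $\varphi$ is a closed map, and by symmetry so is its inverse.
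\qed

\section{Abelian varieties}
\label{abelian}

We now have an isomorphism of formal groups and a homeomorphism of groups of points. They will be tied together along a divisor without symmetries.
We use translations to regard tangent spaces at arbitrary points of $B$ as subspaces of $\Lie(B)$.

\begin{lemma}
\label{divisor}
There is a prime divisor $D\subset B$ that is stable under no translation by a nonzero point of $B(k)$,
and whose tangent hyperplanes at smooth points have intersection zero.
\end{lemma}

\proof
Choose distinct points $b_0,\ldots,b_g$ and hyperplanes $T_1,\ldots,T_g\subset\Lie(B)$ with intersection zero.
Let $Z$ be the union of the first order neighborhood of $b_0$ and the first order subschemes at $b_i$ with tangent space $T_i$.
For sufficiently ample $\shL$, the sheaf $\mathcal{I}_Z\otimes\shL$ is globally generated and its sections embed $B\smallsetminus Z$.
Since $g\geq 2$, Bertini's theorems show that the zero scheme $D$ of a general section is integral and smooth outside $b_0$.
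It is singular at $b_0$ and has tangent hyperplane $T_i$ at $b_i$. A translation preserving $D$ must fix $b_0$.
\qed

\begin{theorem}
\label{torelli abelian}
Let $X,X'$ be abelian varieties over algebraically closed fields $k,k'$ of positive characteristic, with $\dim X\geq 2$.
For every isomorphism of semirings $\varphi:R_+(X)\ra R_+(X')$, there are an isomorphism $\sigma:k\ra k'$ and an isomorphism of abelian varieties
$X'\ra X^\sigma$ such that pullback along $X'\ra X^\sigma\ra X$ agrees with $\varphi$ on $\Pic^0(X)$.
\end{theorem}

\proof
Choose $D$ as in Lemma \ref{divisor}, and put $V=V_D$ and $V'=\varphi(V)$. By Corollary \ref{homeomorphism}, $\varphi(D(k))=\Sigma(V')$ is the set of
points of a prime divisor $D'\subset B'$. By Proposition \ref{sigma}, it coincides with $\Sing\shN(V')$ or with $-\Sing\shN(V'^\vee)$.
We may compose $\varphi$ with the automorphism $E\mapsto E^\vee$, since this acts on $\Pic^0$ like pullback along $-1$.
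So we may assume that $D'=\Sing\shN(V')$. Let $\theta:A\ra A'$ be attached to this $\varphi$, and let $\sigma$ be its restriction to $k$.
Replacing $X$ by $X^\sigma$, we may assume that $k=k'$ and that $\theta$ is $k$-linear.
Then $\theta^{-1}$ defines an isomorphism $\vartheta$ from the formal group of $B$ to that of $B'$.
It suffices to show that $\varphi:B(k)\ra B'(k)$ comes from an isomorphism of abelian varieties.

\smallskip
\emph{Step 1: Germs of divisors.}
Apply the structure theorem for modules over the discrete valuation ring at the generic point of $D'$, and spread out.
We obtain a dense open set of smooth points of $D'$ near which $\shN(V')$ has a direct summand $\O_{B'}/\mathcal{I}_{D'}^n$, for some $n\geq 1$.
By Corollary \ref{homeomorphism}, there is a dense open set $D_0$ of smooth points of $D$ that $\varphi$ maps into this set.
We claim that for $a\in D_0(k)$ and $a'=\varphi(a)$,
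\begin{equation}
\label{germs}
\text{$\vartheta$ maps the formal germ of $D-a$ at $0$ onto that of $D'-a'$.}
\end{equation}

Let $f\in A$ and $f'\in A'$ be equations for these germs. Let $\q$ be a Hopf ideal, and put $\q'=\theta(\q)$ and $K'=(\q':\theta f)$.
By Lemma \ref{nonexistence} (ii), the triple $(V\otimes a^{-1},\q,(\q:f))$ has no witness. Hence $(V'\otimes a'^{-1},\q',K')$ has none.
Write $N(V'\otimes a'^{-1})=A'/(f'^n)\oplus N_2$, and consider its extension
$$
M=A'/f'^nK'\oplus N_2\qquad\text{by}\qquad U=f'^nA'/f'^nK'\simeq A'/K'.
$$
For $c\in(\q':f')$, the class of $cf'^n$ lies in $U\cap\q'M$, so it vanishes by Lemma \ref{existence}.
This shows that $(\q':f')\subset(\q':\theta f)$. In the self-injective ring $A'/\q'$, every ideal equals its double annihilator, so $\theta f\in(f')+\q'$.
As $\q$ was arbitrary, $\theta f\in(f')$. Both elements lie in $\m'\smallsetminus\m'^2$, so they generate the same ideal. This proves (\ref{germs}).

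\smallskip
\emph{Step 2: The graph over $D_0$ is algebraic.}
As $a$ runs through the smooth locus $D^{\rm sm}$, the schemes $(D-a)\cap\Spec(A/\m^i)$ form a finite flat family, for each $i$.
The same holds for $D'$. Let $W\subset D^{\rm sm}\times D'^{\rm sm}$ be the closed subscheme over which $\vartheta$ identifies the two families for all $i$.
By (\ref{germs}), it contains $(a,\varphi(a))$ for all $a\in D_0(k)$.

Let $(a,a')\in W(k)$, and let $\foD$ and $\foD'=\vartheta(\foD)$ be the germs of $D-a$ and $D'-a'$.
Let $R$ be a local Artin $k$-algebra with residue field $k$. The $R$-valued points of $W$ over $(a,a')$ are the pairs $(a+s,a'+s')$ with
$s\in\foD(R)$, $s'\in\foD'(R)$ and $\vartheta(\foD_R-s)=\foD'_R-s'$. Since $\vartheta$ is a homomorphism, the last condition says that
translation by $t=\vartheta^{-1}(s')-s$ preserves $\foD_R$.

This forces $t=0$. Indeed, by induction on the length of $R$ we may assume that $t=\epsilon v$, with $v\in\Lie(B)$ and $\epsilon\neq 0$ in the socle of $R$.
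Then the invariant vector field $v$ is tangent to $\foD$. It is thus tangent to the integral scheme $D$, and $v=0$ by the choice of $D$.
So the completion of $W$ at $(a,a')$ is the translated graph of $\vartheta|_\foD$. In particular $W\ra D^{\rm sm}$ is \'etale, and the tangent space
of $W$ at $(a,a')$ is the graph of $d\vartheta$ on $T_aD$.

If $(a,a'_1)$ and $(a,a'_2)$ are points of $W$, then the prime divisors $D'-a'_1$ and $D'-a'_2$ have the same germ, so they are equal.
Applying $\varphi^{-1}$, we find that $\varphi^{-1}(a'_1-a'_2)$ stabilizes $D$, and hence $a'_1=a'_2$.
So the preimage $W_0\subset W$ of $D_0$ is \'etale and bijective over $D_0$. It is therefore isomorphic to $D_0$,
and $W_0(k)$ is the graph of $\varphi$ on $D_0(k)$.

\smallskip
\emph{Step 3: The whole graph.}
Choose $w\in W_0(k)$. The irreducible variety $W_0-w$ contains the origin, so its points generate the group of points of an abelian subvariety
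$\Gamma\subset B\times B'$. Since $\varphi$ is a homomorphism, $\Gamma(k)$ lies in the graph of $\varphi$.
Thus both projections are injective on $\Gamma(k)$, and $\dim\Gamma\leq g$.

On the other hand, $\Lie(\Gamma)$ contains the graph of $d\vartheta$ on $T_aD$ for every $a\in D_0(k)$. By the choice of $D$ and the density of $D_0$,
these hyperplanes are not all equal, so they span $\Lie(B)$. Hence $\Lie(\Gamma)$ is the graph of the bijection $d\vartheta$.
The projections $\Gamma\ra B$ and $\Gamma\ra B'$ are then \'etale isogenies that are injective on points, so they are isomorphisms.
Thus $\varphi$ comes from an isomorphism $B\ra B'$, and its dual is the desired isomorphism $X'\ra X$.
\qed

\section{Curves}
\label{curves}

Let $C$ be a smooth connected projective curve of genus at least two over $k$. It embeds into the set of line bundles of degree one by $x\mapsto\O_C(x)$.
The image can be described in terms of the semiring:

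\begin{proposition}
\label{effective}
A line bundle $L$ of degree one has a nonzero section if and only if there are an indecomposable bundle $E$ and a regular bundle $P$ with
$E\otimes P\simeq(L\oplus\O_C)\otimes P$.
\end{proposition}

\proof
Suppose $L=\O_C(x)$. The map $H^1(C,\O_C)\ra H^1(C,L)$ is surjective, and its target is nonzero because the genus is at least two.
Choose a class $\eta$ with nonzero image $\xi$, and let $0\ra L\ra E\ra\O_C\ra 0$ be the extension given by $\xi$.
The subbundle $L$ is the Harder--Narasimhan filtration of $E$. If $E$ were a sum of two line bundles, then $L$ would be one of them, and $\xi$ would vanish.
So $E$ is indecomposable. The extension of $\O_C$ by $\O_C$ given by $\eta$ is a unipotent bundle, so it becomes trivial on some unipotent covering $\pi:Y\ra C$.
Since $H^0(Y,\O_Y)=k$, the extension splits on $Y$. Hence $\pi^*\eta=0$ and $\pi^*\xi=0$, and we may take $P=\pi_*\O_Y$.

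Conversely, suppose that $H^0(C,L)=0$ and $E\otimes P\simeq(L\oplus\O_C)\otimes P$ with $P$ regular. By Lemma \ref{coverings},
$P=\pi_*\O_Y$ for a unipotent covering $\pi$, and $\pi^*E\simeq\pi^*L\oplus\O_Y$.
The bundle $P$ is unipotent and neither $L$ nor $L^{-1}$ has sections, so $H^0(Y,\pi^*L^{\pm1})=H^0(C,L^{\pm1}\otimes P)=0$.
Therefore $H^0(Y,\pi^*E)$ and $H^0(Y,\pi^*E^\vee)$ are one-dimensional and perfectly paired.
A unipotent group scheme acts trivially on one-dimensional spaces, so these sections descend to $C$.
They exhibit $\O_C$ as a direct summand of the rank two bundle $E$, which is thus decomposable.
\qed

\medskip
We now recall the theorem of Zilber \cite{Zilber 2014}; see also \cite[Fact 1.2]{Castle; Hasson 2025}.
Let $C,C'$ be smooth projective curves of genus at least two over algebraically closed fields $k,k'$, embedded into their Jacobians $J,J'$ by means of base points.
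Then every group isomorphism $J(k)\ra J'(k')$ that maps $C(k)$ onto $C'(k')$ is the composite of the bijection $J(k)\ra J^\sigma(k')$
induced by some isomorphism $\sigma:k\ra k'$ with a bijective isogeny $J^\sigma\ra J'$.

\begin{theorem}
\label{torelli curves}
Let $C,C'$ be smooth connected projective curves of genus at least two over algebraically closed fields $k,k'$ of positive characteristic.
Then $R_+(C)\simeq R_+(C')$ if and only if $C'\simeq C^\sigma$ for some isomorphism $\sigma:k\ra k'$.
\end{theorem}

\proof
Let $\varphi:R_+(C)\ra R_+(C')$ be an isomorphism. It respects $\Pic$ and $\Pic^0$, so it preserves degrees of line bundles up to a common sign.
After composing with $E\mapsto E^\vee$ if necessary, it preserves degrees. By Proposition \ref{effective}, it then maps the line bundles $\O_C(x)$
bijectively to the line bundles $\O_{C'}(x')$. Choose base points that correspond to each other.
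Zilber's theorem gives an isomorphism $\sigma:k\ra k'$ and a bijective morphism $C^\sigma\ra C'$.
Such a morphism is purely inseparable, so it identifies $C'$ with a Frobenius twist of $C^\sigma$.
Composing $\sigma$ with a power of the Frobenius automorphism of $k'$, we obtain $C'\simeq C^\sigma$. The converse is clear.
\qed

\end{document}
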